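\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\mc{{\mathbb C}}
\def\mz{{\mathbb Z}}
\def\mq{{\mathbb Q}}
\def\mpp{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cV{{\mathcal V}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\al{\alpha}
\def\vp{\varphi}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title{Preserved quantities of $n$-dimensional dynamical systems
of affine and indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Weyl group $W(n,m)$ acts on the family of blow-ups of $\mpp^n(\mc)$ at $m$
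points. We study the quantities preserved by its elements of infinite order.
For very general points we classify the preserved effective divisor classes,
and for translations we find a maximal set of independent rational first
integrals. For points on an elliptic normal curve we give theta function
formulae for first integrals and prove that they generate all the others over
the parameters, in both affine and indefinite type. In particular, the elliptic
difference system of type $E_8^{(1)}$ on $\mpp^n$ is the product of Sakai's
elliptic Painlev\'e equation and the identity in $n-2$ variables. Two
conjectures of Takenawa follow.
\end{abstract}

\section{Introduction}

In Sakai's theory \cite{sakai}, a discrete Painlev\'e equation is a translation
in an affine Weyl group acting on a family of rational surfaces. A
higher-dimensional counterpart of this action goes back to Coble
\cite{coble,do}: the Weyl group $W(n,m)$ of the diagram $T_{2,n+1,m-n-1}$ acts
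by pseudo-isomorphisms on the blow-ups of $\mpp^n$ at $m$ points. When the
points lie on an elliptic curve of degree $n+1$, Kajiwara {\it et al.}
\cite{kmnoy} linearized the action on the parameters (see also \cite{et}).

Takenawa \cite{T} considered the translations of the subgroups of type
$E_7^{(1)}$ and $E_8^{(1)}$ of $W(n,m)$. He proved that they have commuting flows
and quadratic degree growth. On their preserved quantities he left three
problems.
\begin{itemize}
\item[(a)] For generic points, is the null root $\delta$ the only preserved
effective class, up to multiples \cite[Th.~4.1, Rem.~4.2]{T}? The argument
proposed there rests on a conjectural dimension formula \cite[Conj.~4.4]{T}.
That formula fails for plane quartics with five double points, because of the
double conic.
\item[(b)] For points on an elliptic curve, is $\dim|-K_X|=0$ for even $n$, and
$\dim|-\frac12K_X|=1$ for odd $n$ \cite[Conj.~5.3]{T}?
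\item[(c)] In the same case, can a system of odd dimension $n$ be reduced to
dimension $n-1$?
\end{itemize}
For $n=3$, $m=8$, the reduction is given by a pencil of quadrics \cite{T3}.
Recent work on these groups in dimensions two and three can be found in
\cite{as}. We know of no solution of (a)--(c) for general $n$.

In this paper we solve these problems, and we treat all elements of infinite
order. A power of such an element is conjugate to one attached to a
sub-diagram $W(n_0,m_0)$ of affine or indefinite type. For the latter elements
we prove the following.
\begin{itemize}
\item For very general points, Theorem~\ref{classes} lists the preserved
effective classes. The answer to (a) is affirmative, apart from the exceptional
divisors of the points on which the group acts trivially.
\item For very general points, the $E_8^{(1)}$ system of \cite[\S4]{T} has
exactly $n+7$ independent rational first integrals on the total space, and the
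$E_7^{(1)}$ system has exactly $m+1$ (Theorem~\ref{generic}).
\item Statement (b) holds, together with its analogue for all multiples of
$-K_X$, whenever $W(n,m)$ is infinite and $K_X$ is not torsion on the curve
(Corollary~\ref{anti}).
\item In the elliptic case, Theorem~\ref{elliptic} gives explicit generators of
the field of first integrals. The answer to (c) is affirmative, and usually much
more is true: for every $n$, the $E_8^{(1)}$ system reduces to dimension $2$,
and for every $n\geq4$, the $E_7^{(1)}$ system reduces to dimension $3$. No
further rational first integral lowers these dimensions.
\end{itemize}

Several ingredients are known. The determinantal hyper-surfaces of an elliptic
normal curve are classical \cite{room,fisher}. Their relation to rank two
bundles appears in the study of the Feigin--Odesskii Poisson brackets
\cite{p1,cks}, and the map from sections to extension classes which we use was
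considered by Polishchuk \cite{p1,p2}. Elementary modifications on an elliptic
curve serve as coordinates in \cite{boozer}. What we add is the invariance of
these objects under the Weyl group, and the proofs that nothing else is
preserved.

Section~2 reduces the study of one element to that of a parabolic subgroup.
Section~3 treats hyper-surfaces with multiple points on an elliptic curve. We
apply the result to very general points in Section~4 and to the elliptic
difference case in Section~5. Section~6 gives a summary and the remaining
questions.

\section{Weyl group actions and their blocks}

We work over $\mc$, with $n\geq2$. ``Very general'' means outside a countable
union of proper closed subsets. A {\it first integral} of a map is an invariant
rational function.

Let $X_{n,m}$ be the configuration space of $m$ ordered points $P_1,\dots,P_m$
in $\mpp^n$. The total space $X^1_{n,m}$, birational to $X_{n,m+1}$, carries one
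more point $x$, the dependent variable. For $A\in X_{n,m}$, let $X_A$ be the
blow-up at the $P_i$, with the basis $E,E_1,\dots,E_m$ of $\pic(X_A)$. The simple
roots are $\al_0=E-E_1-\cdots-E_{n+1}$ and $\al_i=E_i-E_{i+1}$. For
$D=dE-\sum\mu_iE_i$ the simple reflections are
$\sigma_i(D)=D+\langle D,\al_i^\vee\rangle\al_i$, where
$$
\langle D,\al_0^\vee\rangle=(n-1)d-\mu_1-\cdots-\mu_{n+1},\qquad
\langle D,\al_i^\vee\rangle=\mu_i-\mu_{i+1}.
$$
Geometrically, $\sigma_i$ $(i>0)$ exchanges $P_i$ and $P_{i+1}$, and $\sigma_0$
inverts the coordinates in which $P_1,\dots,P_{n+1}$ are the coordinate points.
Call $A$ {\it non-nodal} if every word in these operations is defined at $A$.
Then each $w\in W=W(n,m)$ gives a pseudo-isomorphism
$X_A\dashrightarrow X_{w(A)}$ inducing $w$ on divisor classes \cite{do,T}.
Very general configurations are non-nodal. So are very general configurations
on an elliptic normal curve \cite{kmnoy,et}.

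\medskip
\noindent{\bf Definition.}
A {\it block} is a triple $J=(r;n_0,m_0)$ with $r\geq0$, $n_0=n-r\geq2$,
$r+m_0\leq m$ and
\begin{equation}\label{infinite}
(n_0-1)m_0\geq(n_0+1)^2 .
\end{equation}
Let $W_J\simeq W(n_0,m_0)$ be generated by
$\sigma_0,\sigma_{r+1},\dots,\sigma_{r+m_0-1}$, and let $Q_J$ be its root lattice.
Let $\pi:\mpp^n\dashrightarrow\mpp^{n_0}$ be the projection from
$P_1,\dots,P_r$. The {\it core} is the configuration
$\pi(P_{r+1}),\dots,\pi(P_{r+m_0})$. A sum over $r<j\leq r+m_0$ is written
$\sum'$. The points $P_j$ with $j>r+m_0$ are called {\it extra}.
\medskip

Inequality (\ref{infinite}) says that $W_J$ is infinite, and every connected
sub-diagram with infinite group comes from a block. The projection $\pi$
intertwines the actions of $W_J$ and $W(n_0,m_0)$, as is clear on the
generators. The block is {\it affine} if equality holds in (\ref{infinite}), and
{\it indefinite} otherwise. With $E'=E-E_1-\cdots-E_r$, the affine blocks are as
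follows.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$(n_0,m_0)$&type&null root $\delta$\\ \hline
$(2,9)$&$E_8^{(1)}$&$3E'-\sum'E_j$\\
$(3,8)$&$E_7^{(1)}$&$2E'-\sum'E_j$\\
$(5,9)$&$E_8^{(1)}$&$3E'-2\sum'E_j$\\ \hline
\end{tabular}
\end{center}
The systems of \cite{T} are the translations $t_\beta$,
$\beta\in Q_J\setminus\mz\delta$, of these groups. The first two rows are the
cases examined in \cite[\S\S4,5]{T}.

We will use Gale duality. Write a general configuration as $(I_{n+1}\,|\,B)$,
where $B$ is defined up to scaling its rows and columns. Call the first $r$ rows
of $B$, and the columns of the extra points, extra. Deleting them leaves the
matrix of the core. Transposing $B$ and reversing the order of the points gives
$X_{n,m}\simeq X_{m-n-2,m}$. This isomorphism takes $\sigma_0$ to $\sigma_0$ and
$\sigma_i$ to $\sigma_{m-i}$ \cite[\S4.3]{dol}. It exchanges extra rows with extra
columns, and it replaces $(n_0,m_0)$ by $(m_0-n_0-2,m_0)$. For the action of
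$W_J$, any extra point can be regarded as the dependent variable.

A parabolic subgroup is a conjugate of a subgroup generated by simple
reflections. The intersection of two of them is parabolic in both, so every
element lies in a smallest one \cite{qi}. We say that $w$ {\it has type $J$} if
$W_J$ is the smallest parabolic subgroup containing $w^l$, for every $l\geq1$.

\begin{lemma}\label{type}
Every element of infinite order has a power conjugate to an element of type $J$
for some block $J$. The translations $t_\beta$ of an affine block $J$ have
type $J$.
\end{lemma}

\begin{proof}
Choose a power whose smallest parabolic subgroup has minimal rank. Further
powers have the same subgroup, and after conjugation it is generated by simple
reflections. It has no finite irreducible factor, since a further power would
lie in the product of the other factors. Every infinite factor contains the
branch vertex, so there is only one. For the last assertion, all proper
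parabolic subgroups of an irreducible affine Weyl group are finite.
\end{proof}

A class fixed by $w$ is fixed by $w^l$, and the first integrals of $w^l$ are
algebraic over those of $w$. We therefore consider only elements which have a
type.

\begin{prop}\label{tits}
Let $w$ have type $J$.

{\rm i)} Let $A$ be non-nodal, and let $D=dE-\sum\mu_iE_i$ be effective on $X_A$
and fixed by $w$. Then $D$ is fixed by $W_J$, that is,
\begin{equation}\label{fixed}
\mu_{r+1}=\cdots=\mu_{r+m_0}=:\mu,\qquad
(n-1)d=\mu_1+\cdots+\mu_r+(n_0+1)\mu .
\end{equation}

{\rm ii)} Let $f$ be a first integral of $w$ on $X^1_{n,m}$, or on the elliptic
family of Section~{\rm5}. On a very general fiber, $f$ is a ratio of two
sections of a class satisfying {\rm(\ref{fixed})} with all $\mu_i\geq0$.
\end{prop}

\begin{proof}
i) We use the classical reduction of the degree. For every $g\in W$ the class
$g(D)$ is effective on $X_{g(A)}$, so its degree is non-negative. Choose $g$
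minimizing the degree and such that the multiplicities of $g(D)$ are
non-increasing. Then $\langle g(D),\al_i^\vee\rangle\geq0$ for all $i\geq0$.
By Tits' theorem \cite[Th.~5.13]{hum}, the stabilizer of a functional in the
closed fundamental chamber is generated by the simple reflections fixing it.
These reflections fix $g(D)$ itself. Hence the stabilizer of $D$ is parabolic.
It contains $w$, and therefore $W_J$.

ii) The polar divisor of $f$ on a general fiber has a class $D$ independent of
the fiber. Since $w$ is a pseudo-isomorphism preserving $f$, it fixes $D$. The
zero and polar divisors have no common component, so $\mu_i\geq0$.
\end{proof}

\section{Multiple points on an elliptic curve}

Let $C=\mc/\Omega$ with $\Omega=\mz+\mz\tau$, and let $[z]=\theta_{11}(z)$. A line
bundle on $C$ is determined by its degree and by the {\it sum} of the points of
any of its divisors. Let $L$ have degree $n+1$ and sum $z_0$, and embed $C$ in
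the space $\mpp^n$ of lines in $H^0(L)^*$. In this section $P_1,\dots,P_m$ are
arbitrary distinct points of $C$, represented by $z_1,\dots,z_m\in\mc$, and a
block $J$ is fixed. For a set of indices $S$, put $z_S=\sum_{i\in S}z_i$ and
$L_S=L(-\sum_{i\in S}P_i)$.

Put $\lambda=z_0-z_1-\cdots-z_{n+1}$. If $\lambda\notin\Omega$, the theta
functions
$$
f_i(z)=[\lambda+z_i-z]\prod_{j\leq n+1,\ j\neq i}[z_j-z]\qquad(1\leq i\leq n+1)
$$
form a basis of $H^0(L)$. The coordinates $x_i=x(f_i)$ are those of
\cite{kmnoy} and \cite[\S5]{T}.

Let $I\subset\{1,\dots,r\}$ be such that $n+1-|I|=2k$ is even. For $u\in\mc$, let
$M_\pm$ have degree $k$ and sum $(z_0-z_I)/2\pm u$, so that
$M_+\otimes M_-\simeq L_I$. Let $F_I(u;x)$ be the determinant of the bilinear
form
$$
H^0(M_+)\times H^0(M_-)\longrightarrow H^0(L_I)\subset H^0(L)
\stackrel{x}{\longrightarrow}\mc .
$$
Below, $S$ runs over the $k$-element subsets of $\{1,\dots,n+1\}\setminus I$, and
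$S'$ is the complement of $S$ in that set. Put $x^S=\prod_{i\in S}x_i$ and
\begin{equation}\label{qI}
v_S=\frac{\lambda+z_{S'}-z_S}{2},\qquad
c_S=\frac{[v_S]^2}{\prod_{i\in S,\,j\in S'}[z_j-z_i]},\qquad
q_I=\frac{\sum_Sc_S\,\wp(v_S)\,x^S}{\sum_Sc_S\,x^S}.
\end{equation}

\begin{lemma}\label{det}
If $\lambda\notin\Omega$, then up to a nonzero factor independent of $x$,
\begin{equation}\label{F}
F_I(u;x)=\sum_S\frac{[v_S+u][v_S-u]}{\prod_{i\in S,\,j\in S'}[z_j-z_i]}\,x^S .
\end{equation}
Where $\sum c_Sx^S\neq0$, the equation $F_I(u;x)=0$ is equivalent to
$q_I(x)=\wp(u)$.
\end{lemma}

\begin{proof}
Projection from the $P_i$, $i\in I$, deletes these $x_i$ and replaces $z_0$ by
$z_0-z_I$. So we may assume $I=\emptyset$, and then $v_S=z_0/2-z_S$. Put
$g_i=\prod_{j\neq i}[z_j-z_i]$. Since $f_i(z_j)=\delta_{ij}[\lambda]g_i$, the
functional $x$ is $f\mapsto\sum_ix_if(z_i)/([\lambda]g_i)$.

Let $\Delta_S=\prod_{i<j\in S}[z_j-z_i]$. For a basis $a_1,\dots,a_k$ of
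$H^0(M_\pm)$, comparison of zeros and quasi-periods shows that
$\det(a_l(z_i))_{i\in S}$ is a nonzero constant, independent of $S$, times
$[v_S\pm u]\Delta_S$. Moreover
$$
\prod_{i\in S}g_i=(-1)^{k(k-1)/2}\Delta_S^2\prod_{i\in S,\,j\in S'}[z_j-z_i].
$$
The Cauchy--Binet formula now gives (\ref{F}). The last assertion follows from
$[v+u][v-u]={\rm const}\cdot[v]^2[u]^2(\wp(u)-\wp(v))$.
\end{proof}

The definition of $F_I$ does not involve the points $P_j$, $j\notin I$. We may
thus replace them by general auxiliary points of $C$ when applying the lemma.
This defines $q_I$ on $\mpp^n$ for every configuration. It also shows that $q_I$
is not constant, because $k\geq2$ and the $\wp(v_S)$ are then not all equal.

We next interpret $q_I$ by vector bundles, using these facts from \cite{atiyah}.
There is a unique stable bundle of rank two with a given determinant of odd
degree. A semistable bundle has $H^1=0$ if its slope is positive, and it is
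globally generated if its slope exceeds $1$. An indecomposable bundle of coprime
rank and degree is stable, and its pull-back by a suitable isogeny is a direct
sum of copies of one line bundle.

By Serre duality, a point $x\in\mpp^n$ is a non-split extension
$$
0\longrightarrow\cO\stackrel{s_x}{\longrightarrow}V_x\longrightarrow L
\longrightarrow0,
$$
and $s_x\wedge H^0(V_x)=\ker x$. Let $\ell_i$ be the line spanned by $s_x(P_i)$.
For any $I\subset\{1,\dots,r\}$, let $V_{x,I}\subset V_x$ be the preimage of
$L_I$. It is the sheaf of sections whose value at $P_i$ lies in $\ell_i$ for all
$i\in I$. It is also the extension attached to the projection of $x$ from these
points.

\begin{lemma}[cf.\ \cite{p1,cks}]\label{bundle}
There is a dense open set $U\subset\mpp^n$ such that for $x\in U$ and all $I$
the following holds. If $\deg V_{x,I}$ is odd, then $V_{x,I}$ is stable. If it is
even, then $V_{x,I}\simeq M_+\oplus M_-$, with $\wp(u)=q_I(x)$ and
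$2u\notin\Omega$.
\end{lemma}

\begin{proof}
By projecting we may take $I=\emptyset$. A semistable bundle of rank two with
determinant $L$ is globally generated, so it has a nowhere vanishing section and
is some $V_x$. By openness, $V_x$ is semistable for general $x$. This settles the
case of odd degree.

In even degree take $u$ with $\wp(u)=q_\emptyset(x)$. For general $x$ we have
$2u\notin\Omega$. By Lemma~\ref{det} there is $0\neq a\in H^0(M_+)$ with
$x(aH^0(M_-))=0$. The pull-back of the extension by $a:M_-\to L$ then splits, so
$M_-$ embeds in $V_x$. Likewise $M_+$ embeds. These are non-isomorphic line
bundles of the same slope as the semistable bundle $V_x$, so
$V_x=M_+\oplus M_-$.
\end{proof}

Fix $x\in U$, and write $V=V_x$, $V_0=V_{x,\{1,\dots,r\}}$ and $L_0=\det V_0$.
Then $h^0(V)=n+1$ and $h^0(V_0)=\deg L_0=n_0+1$. For $s\in H^0(V)$ consider the
map $s\wedge:H^0(V)\to H^0(L)$. If $s$ vanishes nowhere, its kernel is $\mc s$.
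Hence its adjugate matrix, of degree $n$ in $s$, equals $s\otimes\vp(s)$, where
$$
\vp:H^0(V)\longrightarrow H^0(L)^*
$$
is a polynomial map of degree $n-1$. If $s$ vanishes nowhere, $\vp(s)$ is the
point of $\mpp^n$ given by the extension $(V,s)$. Furthermore,
\begin{equation}\label{contract}
s(P)=0\quad\Longrightarrow\quad
\vp(s)\mbox{ is a multiple of the evaluation at }P .
\end{equation}
Indeed, in this case the image of $s\wedge$ either equals $H^0(L(-P))$, or has
smaller dimension and then $\vp(s)=0$.

Let $q=(q_I)_{I\in\cI}$, where
\begin{equation}\label{index}
\cI=\begin{cases}
\{\{1\},\{2\},\dots,\{r\}\}&(n\mbox{ even}),\\
\{\emptyset,\{1,2\},\{1,3\},\dots,\{1,r\}\}&(n\mbox{ odd}).
\end{cases}
\end{equation}
The number $\rho=|\cI|$ equals $r$, except that $\rho=1$ if $r=0$ and $n$ is odd.

\begin{lemma}\label{level}
The level set of $q$ in $U$ through $x$ consists of the points $\vp(s)\in U$,
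where $s\in H^0(V_0)$ vanishes nowhere as a section of $V$. In particular it is
irreducible. The map $q:U\to\mc^\rho$ is dominant.
\end{lemma}

\begin{proof}
Such a section $s$ spans $\ell_i$ at $P_i$ for $i\leq r$. It therefore defines
the same bundles $V_{x,I}$ as $s_x$, and the same value of $q$. For the converse,
it is enough to show that $q(x)$ determines $(V;\ell_1,\dots,\ell_r)$ up to
isomorphism.

Let $V'$ be stable of degree $2k+1$, and let $M$ be a line bundle of degree $k$.
Then ${\rm Hom}(M,V')$ has dimension one, and by stability a nonzero element is
injective on all fibers. Thus a subsheaf of colength one at $P$ which has a
summand isomorphic to $M$ is unique: it is given by the line $M_P\subset V'_P$.

If $n$ is even, apply this to $V'=V$ and its subsheaves $V_{x,\{i\}}$. If $n$ is
odd and $r\geq1$, apply it to $V'=V_{x,\{1\}}$ and its subsheaves $V(-P_1)$ and
$V_{x,\{1,i\}}$. In both cases $V'$ is determined by its determinant, the
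subsheaves are determined by $q(x)$, and these data determine
$(V;\ell_1,\dots,\ell_r)$. If $n$ is odd and $r=0$, use Lemma~\ref{bundle}.

The level sets have dimension at most $n_0=n-r$, so $q$ is dominant when
$\rho=r$. In the remaining case $q=q_\emptyset$ is not constant.
\end{proof}

For $P\in C$ let $\Lambda_P=H^0(V_0(-P))$, a subspace of co-dimension two in
$H^0(V_0)$. Put
$$
N=L_0^{\otimes(n_0+1)}\Bigl(-(n_0-1){\textstyle\sum'}P_j\Bigr).
$$
By (\ref{infinite}) we have $\deg N\leq0$, with equality only for affine blocks.

\begin{lemma}\label{scroll}
The union of the $\Lambda_P$ is an irreducible hyper-surface $\Theta=0$ of
degree $n_0+1$. Suppose that $N$ is not torsion and that $x$ is very general.
Let $\mu\geq0$, and let $\Phi$ be a form of degree $e\leq(n_0+1)\mu$ on
$H^0(V_0)$ with multiplicity at least $\mu$ along $\Lambda_{P_j}$ for
$r<j\leq r+m_0$. Then $\Phi\in\mc\,\Theta^\mu$.
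\end{lemma}

\begin{proof}
The $\Lambda_P$ are the fibers of $\cK=\ker(H^0(V_0)\otimes\cO\to V_0)$. This
bundle has rank $n_0-1$, and $\det\cK^*=L_0$.

For each $P$, a general section of $V_0(-P)$ vanishes nowhere. For $n_0=2$ this
follows from stability. For $n_0=3$ the bundle is a sum of two different line
bundles of degree one. For $n_0\geq4$ it is globally generated. So a general
$s\in\Lambda_P$ has only one zero, and that zero is simple. Over such a point,
the map $\mpp(\cK)\to\mpp(H^0(V_0))$ has one preimage and is unramified. Its image
is therefore a hyper-surface of degree $\deg\cK^*=n_0+1$, with multiplicity one
along every $\Lambda_P$.

Let $M$ be a stable summand of $V_0$, and let $\cK_M$ be the kernel of its
evaluation map. We have $H^0(\cK_M)=0$, and Riemann--Roch gives
$H^0(\cK_M^*)=H^0(M)^*$. So $M^*$ is the kernel of the evaluation map of
$\cK_M^*$. A decomposition of $\cK_M^*$ would thus decompose $M^*$, unless one
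summand were trivial, which $H^0(\cK_M)=0$ excludes. Hence $\cK_M$ is
indecomposable. Its rank and degree are coprime.

Put $\eta=M_+-M_-$ if $V_0=M_+\oplus M_-$, and $\eta=0$ if $V_0$ is stable. It
follows that, after an isogeny, $\cK^*$ is a sum of line bundles of classes
$(L_0\pm\eta)/(n_0-1)$ in $\pic(C)\otimes\mq$.

We now use induction on $\mu$, the case $\mu=0$ being clear. The restriction of
$\Phi$ to $\cK$ is a section of $\sym^e\cK^*(-\mu\sum'P_j)$. After the isogeny,
this bundle is a sum of line bundles of classes
$$
\frac{eL_0+h\eta}{n_0-1}-\mu{\textstyle\sum'}P_j,\qquad h\in\mz .
$$
If $e<(n_0+1)\mu$, they have negative degree. If $e=(n_0+1)\mu>0$, they equal
$(\mu N+h\eta)/(n_0-1)$. These classes have non-positive degree, and they are
nonzero because $N$ is not torsion and $\eta$ is zero or very general. So the
restriction vanishes, and $\Theta$ divides $\Phi$. The quotient satisfies the
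hypothesis for $\mu-1$.
\end{proof}

\begin{prop}\label{key}
Suppose that $N$ is not torsion. Let $\mu,\mu_1,\dots,\mu_r\geq0$ satisfy
$$
(n-1)d\leq\mu_1+\cdots+\mu_r+(n_0+1)\mu .
$$
Consider the forms of degree $d$ on $\mpp^n$ with multiplicity at least $\mu_i$
at $P_i$ $(i\leq r)$ and at least $\mu$ at $P_j$ $(r<j\leq r+m_0)$. If a nonzero
one exists, then equality holds. The ratio of any two nonzero ones is a rational
function of $q$.
\end{prop}

\begin{proof}
Take $x$ very general. For $i\leq r$ let $h_i$ be the linear form
$s\mapsto s(P_i)\in\ell_i$ on $H^0(V_0)$. It belongs to the pencil of linear
forms vanishing on $\Lambda_{P_i}$, and it records the kernel of
$(V_0)_{P_i}\to V_{P_i}$. The pair $(V,s_x)$ is recovered from $(V_0,s_x)$ and
these kernels. So the $r$-dimensional fiber of $\pi$ through $x$ maps
injectively to the product of the $r$ pencils, and $(h_1,\dots,h_r)$ is general
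in this product. The $\Lambda_P$ are distinct, by the previous proof. Hence no
two $h_i$ are proportional, and no $h_i$ vanishes on a $\Lambda_{P_j}$ with
$j>r$.

Let $G\neq0$ be one of the forms, and restrict $G\circ\vp$ to $H^0(V_0)$. It is
nonzero because $G(x)\neq0$. By (\ref{contract}), it is divisible by
$\prod h_i^{\mu_i}$, and the quotient has multiplicity at least $\mu$ along the
$\Lambda_{P_j}$, $r<j\leq r+m_0$. The quotient has degree
$(n-1)d-\sum_{i\leq r}\mu_i$. Lemma~\ref{scroll} gives
$$
G\circ\vp={\rm const}\cdot h_1^{\mu_1}\cdots h_r^{\mu_r}\,\Theta^\mu
\quad\mbox{on }H^0(V_0).
$$
This proves the equality. By Lemma~\ref{level}, it also shows that the ratio of
two such forms is constant on very general level sets of $q$. The ratio is
therefore a rational function of $q$.
\end{proof}

\begin{cor}\label{anti}
Let $X$ be the blow-up of $\mpp^n$ at $m$ distinct points of an elliptic normal
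curve $C$, with $(n-1)m\geq(n+1)^2$. In the case of equality, assume that $K_X$ is
not torsion on the proper transform of $C$. Then for every $c\geq1$,
$$
\dim|-cK_X|=0\quad(n\mbox{ even}),\qquad
\dim|-\tfrac c2K_X|=c\quad(n\mbox{ odd}).
$$
For odd $n$, each section of $-\frac c2K_X$ is a product of $c$ forms
$F_\emptyset(u;x)$.
\end{cor}

\begin{proof}
Take $J=(0;n,m)$, so that $N=-K_X|_C$ is not torsion.

Let $n=2k-1$. By Lemma~\ref{det}, the forms $F_\emptyset(u;x)$ are the members of
a pencil $\langle F_0,F_1\rangle$, with $q=F_0/F_1$. Fix $u$, let $z_1$ be any
point of $C$, and choose the other auxiliary points generally. Then (\ref{F})
has degree exactly one in $x_1$. So each member has multiplicity $k-1$ at every
point of $C$, and it belongs to $|-\frac12K_X|$. Its zero set is the union of the
linear spans of the divisors of $|M_+|$, which is irreducible. It has no
repeated factor, since it has degree at most one in each variable. Hence $F_0$
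and $F_1$ are irreducible and coprime.

Let $G$ be a section of $-\frac c2K_X$. By Proposition~\ref{key},
$G/F_1^c=R_1(F_0,F_1)/R_2(F_0,F_1)$ for coprime binary forms $R_1,R_2$ of the same
degree. Then $R_2(F_0,F_1)$ divides $F_1^c$, and $G$ is a binary form of degree
$c$ in $F_0,F_1$.

Let $n$ be even. Now $\rho=0$, so $h^0(-cK_X)\leq1$ by Proposition~\ref{key}. The
existence of a section of $-K_X$ is classical, and it can be seen as follows.
Embed $C$ in $\mpp^{n+1}$ by $L(P)$, and write the pencil there as
$F_l=yA_l+B_l$ $(l=0,1)$, where $A_l,B_l$ are forms on the projection $\mpp^n$
from $P$. We have $A_l\neq0$ and $F_0,F_1$ are coprime, so the resultant
$A_0B_1-A_1B_0$ is a nonzero form of degree $n+1$. Up to a scalar it does not
depend on the coordinates. By (\ref{F}), it has degree at most two in each
coordinate attached to general auxiliary points. It thus has multiplicity at
least $n-1$ along $C$.
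\end{proof}

\begin{remark}
This proves \cite[Conj.~5.3]{T} in the range where $W(n,m)$ is infinite, under
the stated condition on $K_X|_C$. The condition cannot simply be dropped, as the
nine base points of a pencil of plane cubics show.
\end{remark}

\section{Preserved divisor classes and first integrals}

In this section the points are very general in $\mpp^n$. For an affine block,
the core lies on a unique elliptic normal curve $C\subset\mpp^{n_0}$. This is
classical for $(2,9)$ and $(3,8)$, and it is a theorem of Coble for $(5,9)$
\cite[Th.~5.2]{dol}. Both the cores and the data $(C,L_0,\pi(P_j))$, where
$L_0=\cO_C(1)$, depend on $m_0+1$ parameters. So these data are very general.
If $X_0$ is the blow-up of $\mpp^{n_0}$ at the core, the restriction
$\pic(X_0)\to\pic(C)$ is therefore injective, and Corollary~\ref{anti} applies
to $X_0$. Thus $|\delta|$ consists of one cubic cone for $(2,9)$. It is a pencil
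of quadric cones for $(3,8)$, and a pencil of cubic cones for $(5,9)$.

\begin{thm}\label{classes}
Let $w$ have type $J$, let $A$ be very general, and let $D$ be an effective class
on $X_A$ fixed by $w$. Then
$$
D=cD_0+\sum_{j>r+m_0}b_jE_j\qquad(c\in\mz_{\geq0},\ b_j\in\mz),
$$
where $D_0$ is as follows.

{\rm i)} If $J$ is affine, then $D_0=\delta$, and every section of $D$ is a
product of $c$ sections of $\delta$.

{\rm ii)} If $(n_0,m_0)=(3,9)$, then $D_0$ is the class of the cone over the
quadric through the core, and $\dim|D|=0$.

{\rm iii)} In all other cases $D_0=0$.

In particular, if $J$ is affine and $m=r+m_0$, the effective classes preserved by
$t_\beta$ are exactly the non-negative multiples of $\delta$.
\end{thm}

\begin{proof}
Choose coordinates $(y_1:\cdots:y_r:x')$ such that $P_1,\dots,P_r$ are the
coordinate points of the $y_i$ and $\pi$ is given by $x'$. Let $G\neq0$ be a
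section of $D$. It has degree at most $a_i:=d-\mu_i\geq0$ in $y_i$. With
$a=\sum_{i\leq r}a_i$, Proposition~\ref{tits} gives
\begin{equation}\label{balance}
(n_0-1)d+a=(n_0+1)\mu .
\end{equation}
For i) it suffices to prove $a=0$. Indeed, then $G$ is a form in $x'$, equation
(\ref{balance}) gives the shape of $D$, and Corollary~\ref{anti} gives the
factorization.

\medskip\noindent{\it Step 1: the blocks $(2,9)$ and $(3,8)$.}
Write $P_j=(b_{1j}:\cdots:b_{rj}:p_j)$ for $r<j\leq r+m_0$. On $X_0$ we define a
rank two bundle $\cV_i\subset\cO y_i\oplus\cO(E)$. It is the whole sheaf away
from the $E_j$. Near $E_j$ it is generated by $y_i-b_{ij}l$ and $\varepsilon l$,
where $l$ is a linear form with $l(p_j)=1$ and $\varepsilon$ is a local equation
of $E_j$.

Expand $G$ in the monomials $\prod_i(y_i-b_{ij}l)^{k_i}$. The coefficient of such
a monomial vanishes along $E_j$ to order at least $\mu-\sum k_i$. Hence $G$ is a
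section of
$$
\cF=\bigotimes_{i\leq r}\sym^{a_i}\cV_i\otimes
\cO\Bigl((d-a)E-(\mu-a){\textstyle\sum'}E_j\Bigr).
$$

On the proper transform $C\subset X_0$ there is an extension
$$
0\longrightarrow L_0(-{\textstyle\sum'}p_j)\longrightarrow\cV_i|_C
\longrightarrow\cO\longrightarrow0 .
$$
Its class is, up to sign, the image of $(b_{ij})_j$ under the surjection
$\bigoplus_jL_0|_{p_j}\to H^1(L_0(-\sum'p_j))$. The sub-bundle has degree $-6$ or
$-4$. After a twist, Lemma~\ref{bundle} shows that
$\cV_i|_C=\xi_i\oplus\xi_i'$, where $\eta_i=\xi_i-\xi_i'$ has degree zero and
varies non-trivially with the row $(b_{ij})_j$. The rows are independent
parameters. Hence $\eta_1,\dots,\eta_r$ are linearly independent in
$(\pic(C)/\pic(X_0))\otimes\mq$.

The curve $C$ is a member of $|\delta|$ on $X_0$, or the complete intersection of
two members. If ${\mathfrak a}$ is its ideal sheaf,
${\mathfrak a}^k/{\mathfrak a}^{k+1}$ is thus a sum of copies of the degree zero
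bundle $\cO_C(-k\delta)$. So
$H^1(C,\eta_i^{\pm1}\otimes{\mathfrak a}^k/{\mathfrak a}^{k+1})=0$ for all $k$.
These groups contain the obstructions to extending the sub-bundles
$\xi_i,\xi_i'$. The splitting of $\cV_i$ therefore extends to the formal
neighborhood of $C$.

On that neighborhood $\cF$ is a sum of line bundles, indexed by the exponents
$0\leq k_i\leq a_i$ of the $\xi_i$. Each has degree
$$
\frac a2(n_0+1-m_0)+(d-a)(n_0+1)-(\mu-a)m_0=0
$$
on $C$, by (\ref{balance}). Its class on $C$ is congruent to
$\sum(k_i-a_i/2)\eta_i$ modulo $\pic(X_0)\otimes\mq$. Suppose that a component of
$G$ is nonzero. Its term of lowest order along $C$ gives a nonzero section of a
degree zero line bundle in the same congruence class. This forces $k_i=a_i/2$
for all $i$. Hence the $a_i$ are even, and in the completed local ring at any
point of $C$,
\begin{equation}\label{formal}
G=g\prod_i(u_iu_i')^{a_i/2},
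\end{equation}
where $u_i,u_i'$ generate the two summands of $\cV_i$.

Suppose that some $a_i$ is positive, say $a_1$. The tensors which are the product
of the $(a_1/2)$-th power of an element of $\sym^2\cV_1$ and a tensor in the other
factors form a closed cone in $\cF$, of Segre--Veronese type. A local ring injects
into its completion, so by (\ref{formal}) the section $G$ takes values in this
cone. It thus determines a saturated subsheaf of rank one
$$
{\mathcal B}\subset\sym^2\cV_1\otimes(\det\cV_1)^{-1}
={\mathcal E}nd_0(\cV_1).
$$
Since $X_0$ is smooth, ${\mathcal B}$ is a line bundle, and the inclusion vanishes
only in co-dimension at least two. In the completed local ring at a point of
$C$, the inclusion has the form $g'u_1u_1'$. Its zero scheme is then defined by
the single equation $g'$, so $g'$ is a unit.

It follows that ${\mathcal B}|_C$ is trivial, and hence that ${\mathcal B}$ is
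trivial. So $\cV_1$ has a traceless endomorphism which on $C$ has the
eigenbundles $\xi_1,\xi_1'$ and distinct eigenvalues. The eigenvalues are
constant on $X_0$. Therefore $\xi_1$ and $\xi_1'$ extend to line bundles on $X_0$.
This contradicts the independence of the $\eta_i$, and $a=0$.

\medskip\noindent{\it Step 2: the block $(5,9)$.}
Let $G_1,\dots,G_h$ be a basis of sections of $D$, depending rationally on $A$.
The determinant $\det(G_k(x^{(l)}))_{k,l}$ defines a divisor on $(X_A)^h$ which is
independent of the basis. As $W_J$ fixes $D$, it preserves this family of
divisors and permutes its finitely many components.

Suppose that some $G_k$ involves $y_i$. Regard $x^{(1)},\dots,x^{(h)}$ as extra
points of a configuration in $X_{n,m+h}$, with matrix $B$. The cofactors of the
column of $x^{(1)}$ in the determinant are linearly independent. So the equation
of some component $Z$ involves the entry $b$ of $B$ in row $i$ and in the column
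of $x^{(1)}$. This entry lies in an extra row and in an extra column.

Pass to the Gale dual, whose block is of the kind $(2,9)$, and take row $i$ as
the dependent variable. Since the equation of $Z$ involves $b$, it cuts out a
divisor on the general fiber. A subgroup of finite index in $W_J$ preserves $Z$,
so the class of this divisor is fixed by a non-trivial translation. By Step~1 its
equation does not involve the coordinates deleted by the projection to the core.
But $b$ is one of them, a contradiction.

Hence $G$ is a form on $\mpp^5$. It has multiplicity at least $\mu$ at the core,
and $4d+a=6\mu$. Proposition~\ref{key}, applied to the core, gives $a=0$. This
completes the proof of i).

\medskip\noindent{\it Step 3: indefinite blocks.}
The diagram of $J$ contains that of an affine block $J'=(r';n_0',m_0')$, with null
root $\delta'$. The class $D$ is fixed by $W_{J'}$. So
$D=c\delta'+\sum_{j>r'+m_0'}b_jE_j$, and $G$ is a product of $c$ sections of
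$\delta'$. If $c=0$, then (\ref{fixed}) gives $b_j=0$ for $j\leq r+m_0$, as
required.

Let $c>0$. If $r'>r$, then $\mu_{r'}=d>\mu_{r'+1}$, contrary to (\ref{fixed}).
Hence $r'=r$ and $m_0>m_0'$. The form $G$ has multiplicity at least $\mu$ at
$P_j$ for $r+m_0'<j\leq r+m_0$, where $\mu=c,\,c,\,2c$ for $(2,9)$, $(3,8)$,
$(5,9)$ respectively. These points are very general. No member of $|\delta'|$ is
singular at one of them or passes through two of them, and for $(2,9)$ the only
member passes through none. The remaining possibility is $(n_0,m_0)=(3,9)$, with
$G$ the $c$-th power of the quadric through the core.
\end{proof}

We turn to first integrals on the total space. For an affine block, let
$g_2,g_3$ be the Weierstrass invariants of the curve $C$ through the core. The
function $\tilde\wp=(g_2/g_3)\wp$ on $\pic^0(C)$ is independent of the
uniformization. Let $\chi:Q_J\to\pic^0(C)$ be the restriction map. To a general
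point of $\mpp^{n_0}$, with $n_0$ odd, Lemma~\ref{bundle} attaches a bundle
$M_+\oplus M_-$. We put $\kappa=\tilde\wp(M_+-M_-)$. For the translation
$t_\beta$, consider the following functions on $X^1_{n,m}$:
\begin{itemize}
\item[(A)] $j(C)$, and $\tilde\wp(\chi(\gamma))$ for $\gamma$ in a basis of
$\{\gamma\in Q_J\,;\,\langle\gamma,\beta^\vee\rangle=0\}$;
\item[(B)] for the blocks $(3,8)$ and $(5,9)$, the values of $\kappa$ at $\pi(x)$
and at the projections of the extra points;
\item[(C)] for the blocks $(2,9)$ and $(3,8)$, the values of $\kappa$ for the Gale
dual core at the projections of the $r$ extra rows.
\end{itemize}

\begin{thm}\label{generic}
{\rm i)} The functions {\rm(A), (B), (C)} are algebraically independent first
integrals of $t_\beta$, and every first integral is algebraic over them. Their
number is
$$
n+7\ \mbox{ for }(2,9),\qquad m+1\ \mbox{ for }(3,8),\qquad
m-n+6\ \mbox{ for }(5,9).
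$$

{\rm ii)} If $w$ has indefinite type, every first integral of $w$ on $X^1_{n,m}$
is a function of the core alone.
\end{thm}

\begin{proof}
i) The translation preserves $C$, and it acts on $Q_J$ by
$\gamma\mapsto\gamma+\langle\gamma,\beta^\vee\rangle\delta$. The map $\chi$ is
equivariant \cite{et}. Hence the $m_0$ functions (A) are invariant. They are
independent because $j(C)$ and $\chi$ are free parameters. We have
$\kappa=\tilde\wp(2u)$ with $\wp(u)=q_\emptyset$, so (B) and (C) are invariant by
the direct computation in Lemma~\ref{inv} below. Each of them depends only on the
core and on its own column or row, and it does so non-trivially. None involves an
entry lying in both an extra row and an extra column. So all the functions are
independent, and counting them gives the stated numbers.

Let $f$ be a first integral, and count $x$ among the extra points. Vary one extra
point only. By Proposition~\ref{tits} and Theorem~\ref{classes}, $f$ is then
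constant for $(2,9)$, and otherwise it depends only on the member of $|\delta|$
through the point. By Gale duality the same holds for each extra row. Hence $df$
is a linear combination of the differentials of (B), (C) and of functions of the
core. So $f$ is algebraic over the field generated by these.

The transcendence degree of that field exceeds the number of our integrals by
one, since the cores form a variety of dimension $m_0+1$. If there were one more
independent integral, all functions of the core would be algebraic over the
invariants. Then $t_\beta$ would have finite order on the cores. This is false,
because $\chi(\delta)$ is not torsion.

ii) By Theorem~\ref{classes}, $f$ does not depend on any extra column. By Gale
duality it does not depend on any extra row.
\end{proof}

\begin{remark}
The functions (C) are integrals of the evolution of the parameters which have no
counterpart for $r=0$. Gale duality also explains why this evolution resisted
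solution in \cite{T}. Each extra row moves as the dependent variable of the dual
system. For $(3,8)$, for example, it obeys Sakai's equation on a quadric
\cite{T3}.
\end{remark}

\section{Elliptic difference case}

We return to the notation of Section~3 and let
$z=(z_0,\dots,z_m)$ vary in $T=(\mc/2\Omega)^{m+1}$. The lattice is doubled so
that the half sums in Section~3 are well defined on $C$. The phase space
$\cP\to T$ is the projective bundle whose fiber is the space of lines in
$H^0(L)^*$. The action of $W$ is the following \cite{kmnoy}, \cite[Prop.~5.1]{T}.
For $i>0$, the reflection $\sigma_i$ exchanges $z_i$ and $z_{i+1}$, and it fixes
$z_0$ and the functional $x$. The reflection $\sigma_0$ fixes $z_j$ for $j>n+1$,
and it acts by
\begin{equation}\label{s0}
z_0\mapsto z_0+(n-1)\lambda,\qquad z_i\mapsto z_i+\lambda,\qquad
x_i\mapsto x_i^{-1}\qquad(1\leq i\leq n+1).
\end{equation}
Thus $\lambda\mapsto-\lambda$. The action on $T$ is linear.

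\begin{thm}\label{elliptic}
Let $w$ have type $J$, affine or indefinite. Then the field of first integrals of
$w$ is
$$
\mc(\cP)^w=\mc(T)^w\,(q_I\,;\,I\in\cI),
$$
with $q_I$ and $\cI$ given by {\rm(\ref{qI})} and {\rm(\ref{index})}. These $q_I$
are algebraically independent over $\mc(T)$. Their general level set in $\mpp^n$
is irreducible. It has dimension $n_0$, except that it has dimension $n-1$ if
$r=0$ and $n$ is odd.
\end{thm}

\begin{lemma}\label{inv}
For every $I\subset\{1,\dots,r\}$ with $n+1-|I|$ even, $q_I$ is a rational
function on $\cP$ invariant under $W_J$. For odd $n$, the function $q_\emptyset$
is invariant under the whole of $W(n,m)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{det}, $q_I$ is determined algebraically by $L$, by $x$, by the
points $P_i$ with $i\in I$, and by $(z_0-z_I)/2\in C$. So it is rational on $\cP$,
and it is invariant under permutations of the other points. Under (\ref{s0}) we
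have
$$
v_S\mapsto-v_{S'},\qquad c_S\mapsto(-1)^kc_{S'},\qquad
x^S\mapsto x^{S'}/x^{S\cup S'}.
$$
The set $S\cup S'$ does not depend on $S$, and $\wp$ is even. Hence the numerator
and the denominator of $q_I$ are multiplied by the same factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
Lemmas \ref{inv} and \ref{level} give the invariance and independence of the
$q_I$, and the description of the level sets. Let $f$ be a first integral. For
very general $z$, the configuration is non-nodal and $N$ is not torsion. By
Propositions \ref{tits} and \ref{key}, $f$ is constant on the very general fibers
of $(z,q):\cP\dashrightarrow T\times\mc^\rho$. Thus $f\in\mc(T)(q)$. Write $f$ as a
ratio of coprime polynomials in $q$, with one coefficient equal to $1$. This
expression is unique, and $w$ fixes $f$ and $q$. So $w$ fixes every coefficient.
\end{proof}

When $n_0$ is even, the motion on the level sets is independent of the level.

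\begin{cor}\label{product}
If $n_0$ is even, then
$(\pi,q):\mpp^n\dashrightarrow\mpp^{n_0}\times\mc^r$ is birational. It transforms
the action of $W_J$ into the product of the elliptic action of $W(n_0,m_0)$ on
$\mpp^{n_0}$ and the identity of $\mc^r$. In particular, for all $n\geq2$ and
$m\geq n+7$, the $E_8^{(1)}$ system of the block $(2,9)$ is the product of Sakai's
elliptic Painlev\'e equation and the identity in $n-2$ variables.
\end{cor}

\begin{proof}
Here $\rho=r$. Let two points of $U$, one of which is $x$, have the same image. By
Lemma~\ref{level} the other is $\vp(s)$ with $s\in H^0(V_0)$. Their projections are
the extensions $(V_0,s_x)$ and $(V_0,s)$. So an automorphism of $V_0$ takes $s_x$
to a multiple of $s$. The bundle $V_0$ has odd degree and is stable, so this
automorphism is a scalar, and the two points coincide. An injective morphism
between varieties of the same dimension is birational. The equivariance follows
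from that of $\pi$ and from Lemma~\ref{inv}.
\end{proof}

\section{Conclusion}

We have determined the quantities preserved by the systems of \cite{T}, and we
have extended the analysis to indefinite type. The cases compare as follows.

\medskip
\noindent$\cdot$\ For very general points, the $E_8^{(1)}$ system of the block
$(2,9)$ has no first integral involving the dependent variable. The systems of the
blocks $(3,8)$ and $(5,9)$ have exactly one, up to algebraic dependence over the
parameters. Elements of indefinite type have none.

\medskip
\noindent$\cdot$\ For points on an elliptic curve, the functions (\ref{qI}) give
all first integrals over the parameters. They reduce the system to dimension
$n_0$, or to $n-1$ if $n=n_0$ is odd. This holds also in indefinite type.

\medskip
\noindent$\cdot$\ We have not decided whether an element of indefinite type has
first integrals depending only on a very general core. Nor have we treated the
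trigonometric and rational degenerations of the curve.

\begin{thebibliography}{99}

\bibitem{as} J. Alonso and Yu. B. Suris, Geometry of two- and three-dimensional
integrable systems related to affine Weyl groups $W(E_8^{(1)})$ and
$W(E_7^{(1)})$, arXiv:2602.21391.

\bibitem{atiyah} M. F. Atiyah, Vector bundles over an elliptic curve,
{\it Proc. London Math. Soc.} {\bf 7} (1957), 414--452.

\bibitem{boozer} D. Boozer, Moduli spaces of Hecke modifications for rational
and elliptic curves, {\it Algebr. Geom. Topol.} {\bf 21} (2021), 543--600.

\bibitem{cks} A. Chirvasitu, R. Kanda and S. P. Smith, The symplectic leaves for
the elliptic Poisson bracket on projective space defined by Feigin--Odesskii and
Polishchuk, arXiv:2210.13042.

\bibitem{coble} A. B. Coble, {\it Algebraic geometry and theta functions},
American Mathematical Society, 1929.

\bibitem{dol} I. V. Dolgachev, On certain families of elliptic curves in
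projective space, arXiv:math/0205197.

\bibitem{do} I. Dolgachev and D. Ortland, {\it Point sets in projective spaces
and theta functions}, Ast\'erisque {\bf 165}, 1988.

\bibitem{et} M. Eguchi and T. Takenawa, Elliptic curves and birational
representation of Weyl groups, arXiv:math/0511726.

\bibitem{fisher} T. Fisher, Pfaffian presentations of elliptic normal curves,
{\it Trans. Amer. Math. Soc.} {\bf 362} (2010), 2525--2540.

\bibitem{hum} J. E. Humphreys, {\it Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{kmnoy} K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada, Point
configurations, Cremona transformations and the elliptic difference Painlev\'e
equation, arXiv:nlin/0411003.

\bibitem{p1} A. Polishchuk, Poisson structures and birational morphisms
associated with bundles on elliptic curves, arXiv:alg-geom/9712022.

\bibitem{p2} A. Polishchuk, Feigin--Odesskii brackets, syzygies, and Cremona
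transformations, arXiv:2204.09152.

\bibitem{qi} D. Qi, A note on parabolic subgroups of a Coxeter group,
{\it Expo. Math.} {\bf 25} (2007), 77--81.

\bibitem{room} T. G. Room, {\it The geometry of determinantal loci}, Cambridge
University Press, 1938.

\bibitem{sakai} H. Sakai, Rational surfaces associated with affine root systems
and geometry of the Painlev\'e equations, {\it Commun. Math. Phys.} {\bf 220}
(2001), 165--229.

\bibitem{T3} T. Takenawa, Discrete dynamical systems associated with the
configuration space of 8 points in $\mpp^3(\mc)$, {\it Commun. Math. Phys.}
{\bf 246} (2004), 19--42.

\bibitem{T} T. Takenawa, Integrability of $n$-dimensional dynamical systems of
type $E_7^{(1)}$ and $E_8^{(1)}$, arXiv:nlin/0409051.

\end{thebibliography}
\end{document}
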